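\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\ve}{\varepsilon}

\title{The Limits of Many Matrices in Spectral Algorithms for Community Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spectral algorithm can be strengthened by encoding the graph in a better matrix, or by combining eigenvectors of several matrices. We show that such improvements stop at the Kesten--Stigum threshold. Consider the stochastic block model or its censored version, with any fixed number of communities and sufficiently large constant degrees. Below the threshold, weak recovery is impossible for algorithms that use any fixed number of locally defined matrices, choose them adaptively, take eigenvectors from anywhere in the spectrum away from its atoms, and process them by nonlinear local rules. The result is unconditional, needs no eigenvalue gap, and includes parameters for which recovery is information theoretically possible.

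We deduce this from a lower bound for local algorithms with advice. An oracle that sees both the graph and the communities must supply $\Omega(n)$ bits before a local algorithm can achieve weak recovery, and the implied constant does not depend on the radius of the algorithm. An eigenvector is worth only $o(n)$ bits.
\end{abstract}
\maketitle

\section{Introduction}
The performance of a spectral algorithm for community recovery depends on how the graph is turned into a matrix. In sparse graphs the leading eigenvectors of the adjacency matrix localize, whereas the non-backtracking matrix \cite{KMM,BLM} and the Bethe Hessian \cite{SKZ,DM} reveal the communities down to the Kesten--Stigum threshold. Dhara, Gaudio, Mossel and Sandon \cite{DGMS} found a second source of improvement. For exact recovery in the censored block model, two encodings of the same graph together reach a threshold that a single encoding typically misses.
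\begin{quote}
This paper is about how much can be gained when both the matrices and their number are left to the designer.
\end{quote}

The question is most pressing at constant average degree. With many communities, exponential-time algorithms find a partition correlated with the truth well below the Kesten--Stigum threshold \cite{AS,BMNN}. Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ} conjectured that efficient algorithms cannot. The evidence includes lower bounds for low-degree polynomials in testing \cite{HS} and in estimation \cite{SW}, a lower bound for a semidefinite hierarchy \cite{BMR}, and hardness conditional on a low-degree conjecture \cite{DHSS}. Low-degree polynomials are often used as a proxy for spectral methods. However, a mean square bound for polynomials does not control an eigenvector that has no gap around it, or one that has been normalized, rounded and used to build another matrix. This leaves the question:
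\begin{quote}
\emph{Can some combination of matrices cross the Kesten--Stigum threshold?}
\end{quote}
For all sufficiently large constant degrees we prove the following.
\begin{enumerate}
\item Below the threshold, local algorithms need a linear amount of advice, even if the advice is chosen with full knowledge of the graph and the communities (Theorem~\ref{thm:advice}). Earlier results of this kind \cite{JM,KMS} concern side information generated independently at each vertex.
\item Below the threshold, every algorithm in a broad class of adaptive multi-matrix spectral algorithms fails (Theorem~\ref{thm:spectral}). Thus the Kesten--Stigum threshold is the exact threshold of this class in the stochastic block model.
\end{enumerate}
A weaker conclusion, on the linear correlation of eigenvectors with the communities, holds at every degree (Proposition~\ref{prop:linear}).

\subsection{Model and Objective}
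We use the labeled block model of \cite{HLM}, and refer to the edge labels as marks.

\begin{definition}[Marked block model]
Fix a probability vector $\rho\in(0,1)^k$. For each mark $\ell\in[L]$, fix $d_\ell>0$ and a symmetric $k\times k$ matrix $K_\ell$ with positive entries such that
\begin{equation}\label{eq:balance}
\sum_{a'}K_\ell(a,a')\rho_{a'}=1\quad\text{for all }a\in[k].
\end{equation}
The communities $\sigma(v)$, $v\in[n]$, are independent with law $\rho$. Given $\sigma$, each pair $\{u,v\}$ independently carries an edge with mark $\ell$ with probability $d_\ell K_\ell(\sigma(u),\sigma(v))/n$, and no edge with the remaining probability. We observe the marked graph $G$.
\end{definition}

Condition \eqref{eq:balance} says that degrees carry no information. Without it, counting the edges at a vertex already beats guessing.

\begin{definition}[Weak recovery]
For $\hat\sigma:[n]\to[k]$, let
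\[
\corr(\hat\sigma)=\frac1n\sum_{a,a'}\Big|\#\{v:\sigma(v)=a,\ \hat\sigma(v)=a'\}-\rho_a\,\#\{v:\hat\sigma(v)=a'\}\Big|.
\]
An estimator achieves \emph{weak recovery} if $\limsup_n\E[\corr(\hat\sigma)]>0$.
\end{definition}

\subsection{The Kesten--Stigum Boundary}
Let $\theta_\ell$ be the norm of the operator $f\mapsto\sum_{a'}(K_\ell(\cdot,a')-1)\rho_{a'}f(a')$ on $L^2(\rho)$, and set
\[
\tau=\sum_\ell d_\ell\theta_\ell^2,\qquad \theta=\max_\ell\theta_\ell .
\]
For $L=1$ we have the usual stochastic block model, and $\tau=d\lambda^2$ is the Kesten--Stigum ratio. For the censored model of \cite{DGMS}, reveal each pair with probability $t/n$, and suppose the matrix $P$ of edge probabilities satisfies $P\rho=p\mathbf 1$. The marks are \texttt{present} and \texttt{absent}, with degrees $tp$ and $t(1-p)$. Then $\tau=t\mu^2/(p(1-p))$, where $\mu$ is the second largest eigenvalue of $P\operatorname{diag}(\rho)$ in absolute value. This is again the Kesten--Stigum ratio.

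\begin{definition}[Local algorithms with advice]
\emph{Advice} is a random vector $\zeta\in\Sigma^n$, where $\Sigma$ is a finite set not depending on $n$. Its joint law with $(\sigma,G)$ is arbitrary. An estimator is \emph{$r$-local given $\zeta$} if $\hat\sigma(u)=\hat\sigma(v)$ whenever the rooted balls $B_r(u)$ and $B_r(v)$, with their marks and values of $\zeta$, are isomorphic.
\end{definition}

\begin{theorem}[Linear advice is necessary]\label{thm:advice}
There is $\theta_0=\theta_0(\rho)>0$ such that the following holds if $\tau<1$ and $\theta\le\theta_0$. For every $\ve>0$ there is $\delta>0$ such that, for every $r$, every finite $\Sigma$, all advice with mutual information $I(\zeta;(\sigma,G))\le\delta n$, and every estimator that is $r$-local given $\zeta$,
\[
\limsup_{n\to\infty}\E[\corr(\hat\sigma)]\le\ve .
\]
\end{theorem}

When $\tau<1$, the condition $\theta\le\theta_0$ holds as soon as all $d_\ell\ge\theta_0^{-2}$. The content of the theorem is that $\delta$ does not depend on $r$. With $\delta=\delta(r)$ it would follow from concentration and a union bound, but that version says nothing about eigenvectors.

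\begin{remark}
The theorem applies in the conjectured hard phase. For $k$ symmetric communities, the upper bound of \cite{BMNN} shows that weak recovery is possible when $\tau>4\log k/(k-1)+o_d(1)$. This is below $1$ for $k\ge11$ and large $d$.
\end{remark}

\subsection{Spectral Algorithms}
An \emph{array} assigns to each vertex a real vector of fixed dimension. A \emph{local rule} computes a vector at $v$ from the marked ball $B_r(v)$ and the entries of given arrays on it. A \emph{local matrix} has square blocks $M_{uv}$ of fixed size, which vanish for $v\notin B_r(u)$ and are otherwise computed from $(B_r(u),v)$ and the entries of given arrays on $B_r(u)$. In both cases the rule does not depend on $n$, is invariant under isomorphism, and is continuous in the array entries. It need not be bounded, and $M$ need not be symmetric. We call $M$ \emph{non-degenerate} if
\begin{equation}\label{eq:nondeg}
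\lim_{\eta\downarrow0}\limsup_{n\to\infty}\frac1n\,\E\,\#\{\text{singular values of $M$ in }[0,\eta]\}=0 .
\end{equation}

\begin{definition}[\textsc{Spectral-Many}]
An algorithm in this class performs a fixed number of steps. Each step creates an array in one of the following ways.
\begin{enumerate}
\item Draw an i.i.d.\ array from a fixed law, using private randomness.
\item Write the same number from $[-1,1]$, chosen in any way, at every vertex.
\item Apply a local rule to the earlier arrays.
\item Form a non-degenerate local matrix $M$ from the earlier arrays, let $\xi$ be an earlier array or zero, and choose in any way an array $\psi$ with $\|\psi\|_2^2\le n$ and $\|M\psi-\xi\|_2^2/n\to0$ in probability.
\end{enumerate}
The output is $\hat\sigma(v)=g(X_v)$, where $X$ is the last array and $g$ is a fixed map into $[k]$. We require that there are \emph{no ties}: the expected fraction of $v$ for which $g$ is non-constant within distance $\eta$ of $X_v$ tends to $0$ as $n\to\infty$ and then $\eta\downarrow0$.
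\end{definition}

Taking $M=A-\lambda I$ and $\xi=0$ in step (4) gives an eigenvector of $A$, with $\lambda$ supplied by step (2). For symmetric $A$, condition \eqref{eq:nondeg} holds whenever the spectral distribution converges and $\lambda$ converges to a point that is not an atom of the limit. That point may be an outlier, an edge of the spectrum, or a point in the bulk. Step (4) also covers singular vectors, complex eigenvectors and linear systems. Encodings that are local include signed and trimmed adjacency matrices, normalized Laplacians, Bethe Hessians, fixed graph powers, and the $2n\times2n$ form of the non-backtracking matrix. Step (2) can supply cluster centers, or the signs that \cite{DGMS} select by likelihood, and step (3) can perform a clean-up. The choices in steps (2) and (4) may even depend on $\sigma$.

\begin{theorem}[Failure of \textsc{Spectral-Many}]\label{thm:spectral}
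If $\tau<1$ and $\theta\le\theta_0(\rho)$, then every algorithm in \textsc{Spectral-Many} satisfies $\lim_{n\to\infty}\E[\corr(\hat\sigma)]=0$.
\end{theorem}

For $L=1$ and $\tau>1$, outlier eigenvectors of the Bethe Hessian have non-vanishing overlap with the communities \cite{DM}. Truncating such a vector and rounding it at random is an algorithm in \textsc{Spectral-Many} that achieves weak recovery. So the threshold in both theorems is sharp.

\begin{remark}
Some form of the two side conditions is needed. Without \eqref{eq:nondeg}, one could take $M=0$ and let $\psi$ encode $\sigma$. If ties were allowed, one could hide $\sigma$ in a vanishing perturbation of $\psi=0$ and read it off by rounding.
\end{remark}

\begin{proposition}[Linear correlation at every degree]\label{prop:linear}
Suppose only that $\tau<1$. Let $M$ be a non-degenerate local matrix built from $G$ alone, and suppose $\|\psi\|_2^2\le n$ and $\|M\psi\|_2^2/n\to0$ in probability. Then $\frac1n\sum_v\psi_v\cdot f(\sigma(v))\to0$ in probability for every $f$ with $\sum_a\rho_af(a)=0$.
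\end{proposition}

\subsection{Proof Ideas}
We run color refinement on $G$, starting from the advice, and track the empirical distribution of communities inside each color class.

\smallskip
\noindent\textbf{Step 1: Advice is spent only once.}
Without advice, the colors that a vertex receives in one round are conditionally independent given its community and its current color. Advice can distort this. We show that the distortion, measured in relative entropy and summed over \emph{all} rounds, is at most twice the amount of advice. The counting is in the spirit of Bowen's $f$-invariant \cite{Bow} and the entropy of Bordenave and Caputo \cite{BC}, and related counting was applied to eigenvectors by Backhausz and Szegedy \cite{BS}. Round-by-round information bounds for spiked Gaussian matrices appear in \cite{SER}.

\smallskip
\noindent\textbf{Step 2: Information cannot sustain itself.}
We derive a linear inequality along non-backtracking paths for the total information sent through an edge. Its coefficients are essentially $\theta_\ell^2$ at vertices that know little, as in robust reconstruction \cite{JM}. At the other vertices they may be larger by a constant factor, and the oracle influences where those vertices lie. But they form a small set, and small sets in $G$ can be oriented with bounded out-degree. This makes paths through them negligible.

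\smallskip
\noindent\textbf{Step 3: An eigenvector is short advice.}
A null vector of a non-degenerate local matrix is fixed by a local matrix of small Frobenius norm. It can therefore be rebuilt locally from a sparse random rounding of itself, as in Maurey's empirical method. The radius grows as the advice shrinks, which is why uniformity in $r$ is essential.

\subsection{Discussion}
Theorems~\ref{thm:advice} and~\ref{thm:spectral} are not proved for small degrees. We expect them to hold there, but our path estimate needs $\theta$ to be small. We also do not treat $\tau=1$, or radii and numbers of steps that grow like $\log n$. For general marks, $\tau$ is the Kesten--Stigum ratio when the matrices $K_\ell-1$ are proportional, as in the two models above. Otherwise $\tau<1$ may be stronger than necessary.

\subsection{Notation}
For a signed measure $\mu$ on $[k]$, let $\|\mu\|^2=\sum_a\mu(a)^2/\rho_a$, so that $\|\mu\|_1\le\|\mu\|$. We write $H$ for entropy and $\KL$ for relative entropy. Constants $C$ never depend on $n$, $\Sigma$ or the number of rounds. An edge or half-edge with mark $\ell$ has weight $w=\theta_\ell^2$.

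We use two standard properties of $G$. Let $\mathcal T$ be the Galton--Watson tree in which each vertex has an independent $\mathrm{Poisson}(d_\ell)$ number of children with mark $\ell$.
\begin{itemize}
\item[(G1)] If a function of the marked ball $B_r(v)$ is bounded by a polynomial in its size, then its average over $v$ converges in $L^1$ to its expectation on $\mathcal T$. In particular, by Cauchy--Schwarz, sets of small density have $r$-neighborhoods of small density.
\item[(G2)] There is $\beta_1>0$ such that, with high probability, every set of $s\le\beta_1n$ vertices spans at most $2s$ edges. Indeed, the failure probability is at most $\sum_{s\le\beta_1n}(en/s)^s(Cs/n)^{2s}$.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:cost} bounds the total distortion caused by advice. Section~\ref{sec:propagation} proves the recursion and the path estimate, and Section~\ref{sec:impossibility} combines them to prove Theorem~\ref{thm:advice}. Section~\ref{sec:spectral} treats spectral algorithms. Three routine proofs are in the appendices.

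\section{The Cost of Advice}\label{sec:cost}

\subsection{Color Refinement}
Number the half-edges at each vertex in increasing order of mark, breaking ties uniformly at random. Write $h=(o,i)$ for the $i$-th half-edge at $o$, set $\sigma(h)=\sigma(o)$, and let $\bar h$ be the other half of the same edge. Split each vertex of degree above $\log\log n$ into vertices of degree one, which inherit its values of $\sigma$ and $\zeta$. The resulting graph has $n'$ vertices and $N$ half-edges. With high probability only $o(n)$ half-edges are affected. Sums over $o$ below run over the split graph.

Let $c_0(o)$ consist of $\zeta(o)$ and the number of half-edges of each mark at $o$. Define
\[
\alpha_r(h)=(c_r(o),i)\ \text{ for }h=(o,i),\qquad
c_{r+1}(o)=\big(c_r(o),y_1,\dots,y_{\deg o}\big),
\]
where $y_i=\alpha_r(\bar h)$ is the \emph{reply} on $h=(o,i)$. For fixed $r$ there are $n^{o(1)}$ possible colors. The \emph{class} of a half-edge is
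\[
\kappa_0(h)=\text{the mark of }h,\qquad \kappa_{r+1}(h)=(\alpha_r(h),\alpha_r(\bar h)).
\]
Each term of $\kappa_0(h),\alpha_0(h),\kappa_1(h),\alpha_1(h),\dots$ determines the earlier ones, and $\kappa_r(h)$ determines $\kappa_r(\bar h)$.

For a fixed instance, $\langle\cdot\rangle$ denotes the average over a uniform vertex or a uniform half-edge, according to the argument. Laws and entropies of colors and classes refer to these empirical measures. Let
\[
m_r(o)=\text{law of $\sigma(o)$ given }c_r(o),\qquad x_r(h)=\text{law of $\sigma(h)$ given }\kappa_r(h).
\]
Colors determine degrees, so $m_r(h):=m_r(o)$ is also the law of $\sigma(h)$ given $\alpha_r(h)$. Hence $m_0,m_1,\dots$ is a martingale for a uniform vertex, and $x_0,m_0,x_1,m_1,\dots$ is a martingale for a uniform half-edge.

\subsection{Predicting the Replies}
For laws $x,x'$ on $[k]$, let $S_\ell(x,x')$ be the maximum of $\E_\pi\log K_\ell-\KL(\pi\|x\otimes x')$ over couplings $\pi$ of $x$ and $x'$. The next lemma is proved in Appendix~\ref{app:scaling}.

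\begin{lemma}\label{lem:scaling}
Suppose $\theta$ is small in terms of $\rho$. The maximizer has the form $\pi(a,a')=x(a)x'(a')(1+D(a,a'))$, where:
\begin{enumerate}
\item $\sum_a x(a)D(a,\cdot)=0$ and $\sum_{a'}D(\cdot,a')x'(a')=0$;
\item $\E_{\pi'}\log(1+D)=\E_{\pi'}\log K_\ell-S_\ell(x,x')$ for every coupling $\pi'$ of $x,x'$;
\item $|D|\le C(\rho)\theta_\ell\le1/4$ entrywise, and $D\to K_\ell-1$ as $x,x'\to\rho$.
\end{enumerate}
\end{lemma}

Fix a round $r$. For a half-edge $h$, let $\pi_r$, $D$ and $S_r(h)$ be the maximizer, the matrix and the maximum for the mark of $h$ and the laws $x=x_r(h)$, $x'=x_r(\bar h)$. Write $S_r=\langle S_r(h)\rangle$.

Given $\sigma(h)=a$, we predict the reply on $h$ as follows. Draw $a'$ from $\pi_r(\cdot\mid a)$, and then draw $y$ from the law of $\alpha_r(\bar h)$ given $\kappa_r(\bar h)$ and $\sigma(\bar h)=a'$. Let $P_h$ be the law of $\alpha_r(\bar h)$ given $\kappa_r(\bar h)$, and let $m_y$ be the value of $m_r$ on half-edges with $\alpha_r=y$. By Bayes' rule and Lemma~\ref{lem:scaling}(1), the predicted law is
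\begin{equation}\label{eq:channel}
Q_h(y\mid a)=P_h(y)\big(1+u_y(a)\big),\qquad u_y(a)=\sum_{a'}D(a,a')\big(m_y(a')-x'(a')\big).
\end{equation}

\begin{definition}[Surprise]
The \emph{surprise} $s_r(o)$ is the relative entropy of the empirical law of $(\sigma(o),y_1,\dots,y_{\deg o})$ given $c_r(o)$, with respect to the law $m_r(o)(a)\prod_iQ_{(o,i)}(y_i\mid a)$.
\end{definition}

Set $X_r=\frac1n\sum_o\|m_r(o)-\rho\|^2$. The following proposition is the only place where the bound on the advice is used.

\begin{proposition}\label{prop:cost}
For every $\delta'>0$ there is $\delta>0$ such that, for every $R$ and $\Sigma$, and all advice with $I(\zeta;(\sigma,G))\le\delta n$, the event
\begin{equation}\label{eq:budget}
X_0\le\delta'\quad\text{and}\quad\frac1n\sum_{r<R}\sum_os_r(o)\le\delta'
\end{equation}
has probability at least $1-\delta'-o(1)$.
\end{proposition}

We compare the surprise with the quantities
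\[
\Gamma_r=\frac N2\Big[H(\kappa_{r+1}\mid\kappa_r)+S_r-S_{r+1}\Big]-n'H(c_{r+1}\mid\sigma,c_r).
\]

\begin{lemma}\label{lem:surprise}
For every instance, $\Gamma_r\ge\frac12\sum_os_r(o)$.
\end{lemma}

\begin{lemma}\label{lem:count}
Let $\Gamma=\sum_{r<R}\Gamma_r$ and $\mathcal E=\{N\le2n\sum_\ell d_\ell\}$. Uniformly over deterministic $\zeta\in\Sigma^n$, we have $\E[e^{\Gamma}\mathbf 1_{\mathcal E}]\le e^{o(n)}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
The mutual information is the relative entropy of the true law with respect to the law under which $\zeta$ is independent of $(\sigma,G)$. The Donsker--Varadhan inequality and Lemma~\ref{lem:count} therefore give
\[
\E[\Gamma\mathbf 1_{\mathcal E}]\le\delta n+\log(1+e^{o(n)})=\delta n+o(n).
\]
Since $\PR(\mathcal E)\to1$, Lemma~\ref{lem:surprise} and Markov's inequality show that the second bound in \eqref{eq:budget} fails with probability at most $2\delta/\delta'+o(1)$. Appendix~\ref{app:initial} shows that the first fails with probability at most $\delta/c+o(1)$, where $c=c(\delta')>0$ does not depend on $\Sigma$.
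\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surprise}]
Let $h$ be uniform, and write $\kappa=\kappa_r(h)$, $\alpha=\alpha_r(h)$, $\alpha'=\alpha_r(\bar h)$. Let $\mathsf p$ denote empirical probabilities. Draw $(a,a')$ from $\pi_{r+1}$. Then $(a,\alpha,\alpha')$ has the law of $(\sigma(h),\alpha,\alpha')$, and likewise for $a'$ and $\sigma(\bar h)$. Consider the conditional relative entropy
\[
\hat e=\E\log\frac{\mathsf p(\alpha,\alpha'\mid\kappa)\,\pi_{r+1}(a,a')}{\pi_r(a,a')\,\mathsf p(\alpha\mid a,\kappa)\,\mathsf p(\alpha'\mid a',\kappa)}.
\]
For $j\in\{r,r+1\}$, the law of $(a,a')$ given $\kappa_j(h)$ couples $x_j(h)$ and $x_j(\bar h)$. By Lemma~\ref{lem:scaling}(2) and the symmetry $h\leftrightarrow\bar h$,
\[
\E\log\pi_j(a,a')=-2H(\sigma\mid\kappa_j)+\E\log K_\ell(a,a')-S_j .
\]
Substituting this and using the chain rule,
\begin{align*}
\hat e&=-H(\kappa_{r+1}\mid\kappa_r)+S_r-S_{r+1}+2\big[H(\sigma\mid\kappa_r)+H(\alpha\mid\sigma,\kappa_r)-H(\sigma\mid\kappa_{r+1})\big]\\
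&=H(\kappa_{r+1}\mid\kappa_r)+S_r-S_{r+1}-2H(\alpha'\mid\sigma,\alpha).
\end{align*}
Thus $\Gamma_r=J+N\hat e/2$, where
\[
J=NH(\alpha'\mid\sigma,\alpha)-n'H(c_{r+1}\mid\sigma,c_r).
\]
The first term sums the entropies of the individual replies, and the second sums their joint entropies. Hence $J\ge0$.

By the definition of surprise, $\sum_os_r(o)=J+Ne$, where
\[
e=\E\log\frac{\mathsf p(\alpha'\mid a,\alpha)}{Q_h(\alpha'\mid a)}.
\]
Summing out $a'$ in the numerator and denominator defining $\hat e$ yields $e$. So $e\le\hat e$ by data processing, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Consider the multigraph with independent Poisson numbers of edges, of means $d_\ell K_\ell(\sigma(u),\sigma(v))/n$, halved for loops. On $\mathcal E$, the probability of any value of $G$ given $\sigma$ is at most a constant times its probability in this model. So we may work with the multigraph.

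Condition on $\sigma$ and on the number of half-edges of each mark at each vertex. This fixes $c_0$. The graph is now a mark-preserving matching of the half-edges, with probability proportional to its weight $\prod_{\{h,\bar h\}}K_\ell(\sigma(h),\sigma(\bar h))$.

Fix an attainable coloring $c_R$. For $r\le R$, let $W_r$ be the total weight of the matchings that produce the corresponding $c_r$. These are exactly the matchings that pair each class $\kappa_r$ with its reversed class. Stirling's formula (Appendix~\ref{app:matchings}) gives
\begin{equation}\label{eq:W}
\log W_r=\frac N2\big[\log N-1-H(\kappa_r)+S_r\big]+o(n).
\end{equation}
The coloring $c_R$ therefore has probability
\[
\frac{W_R}{W_0}=\exp\Big(-\frac N2\big[H(\kappa_R\mid\kappa_0)+S_0-S_R\big]+o(n)\Big).
\]
The bracket depends only on the empirical law of $(\sigma,c_R)$. At most $\exp(n'H(c_R\mid\sigma,c_0))$ colorings have a given empirical law. Since the sum defining $\Gamma$ telescopes, each empirical law has probability at most $e^{-\Gamma+o(n)}$. There are $n^{o(1)}$ colors, hence $e^{o(n)}$ empirical laws, and the lemma follows.
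\end{proof}

\section{Propagation of Information}\label{sec:propagation}

\subsection{A Recursion Along Edges}
The information that $h$ is about to send in round $r$ is measured by
\[
q_r(h)=\big\langle\|m_r(h)-x_r(h)\|^2\ \big|\ \kappa_r(h)\big\rangle .
\]
Set $T_r(o)=\sum_{h\text{ at }o}w(h)q_r(\bar h)$. We call $o$ \emph{$\eta$-calm in round $r$} if $T_r(o)\le\eta$ and, for all $h$ at $o$, the laws $x_r(h)$, $x_r(\bar h)$ and $x_{r+1}(h)$ are within $\eta$ of $\rho$.

\begin{lemma}\label{lem:recursion}
There is $C_0=C_0(\rho)\ge2$ with the following property. For every $\gamma\in(0,1)$ there are $\eta>0$ and $C_\gamma$ such that, for each half-edge $h$ at a vertex $o$,
\begin{equation}\label{eq:recursion}
q_{r+1}(h)\le\varphi\sum_{h'\text{ at }o,\ h'\ne h}w(h')\,q_r(\bar h')+C_\gamma s_r(h).
\end{equation}
Here $\varphi=1+\gamma$ if $o$ is $\eta$-calm in round $r$, and $\varphi=C_0$ otherwise. The numbers $s_r(h)\ge0$ satisfy $\langle s_r(h)\mid\alpha_r(h)\rangle\le s_r(o)$. Moreover,
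\begin{equation}\label{eq:vertex}
\big\langle\|m_{r+1}(o)-m_r(o)\|^2\ \big|\ c_r(o)\big\rangle\le C_0T_r(o)+Cs_r(o).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\kappa_{r+1}(h)$. This fixes $c_r(o)$, the reply on $h$, and the sum in \eqref{eq:recursion}, which we call $T$. Let $P$ be the empirical law of $\sigma(o)$ and the remaining replies. Its first marginal is $p=x_{r+1}(h)$. Let $Q$ be the law with the same first marginal under which these replies are conditionally independent with laws \eqref{eq:channel}. Put $s_r(h)=\KL(P\|Q)$. The stated bound on its average is the chain rule for relative entropy.

Let $m^P$ and $m^Q$ be the posteriors of the community given the replies. Then $q_{r+1}(h)=\E_P\|m^P-p\|^2$.

\smallskip
\emph{Passing from $P$ to $Q$.}
Pinsker's inequality and the chain rule give $\E_P\|m^P-m^Q\|^2\le Cs_r(h)$. For $\gamma'>0$ we have, pointwise,
\[
P\le(1+\gamma')Q+(1+1/\gamma')(\sqrt P-\sqrt Q)^2,
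\]
and $\sum(\sqrt P-\sqrt Q)^2\le\KL(P\|Q)$. As $\|m^Q-p\|$ is bounded, it follows that
\begin{equation}\label{eq:transfer}
q_{r+1}(h)\le(1+\gamma')^2\,\E_Q\|m^Q-p\|^2+C_{\gamma'}s_r(h).
\end{equation}

\emph{The variance under $Q$.}
Reveal the replies one at a time. Let $m$ be the current posterior, and let the next reply $y$ arrive on $h'$. It has probability $P_{h'}(y)(1+\bar u_y)$, where $\bar u_y=\sum_am(a)u_y(a)$. It changes $m(a)$ by $m(a)(u_y(a)-\bar u_y)/(1+\bar u_y)$. Since $\sum_am(a)(u_y(a)-\bar u_y)^2\le\sum_am(a)u_y(a)^2$, the mean squared norm of this change is at most
\begin{equation}\label{eq:increment}
\max_a\Big(\frac{m(a)}{\rho_a}\Big)^2\sum_yP_{h'}(y)\frac{\|u_y\|_{L^2(\rho)}^2}{1+\bar u_y}
\le\frac{\max_a(m(a)/\rho_a)^2}{\min_y(1+\bar u_y)}\,\|D\|_{\rm op}^2\,q_r(\bar h').
\end{equation}
Here $\|D\|_{\rm op}$ is the norm of the kernel $D$ on $L^2(\rho)$. By Lemma~\ref{lem:scaling}(3), $|u_y|\le1/2$ and \eqref{eq:increment} is at most $C(\rho)w(h')q_r(\bar h')$. Martingale increments are orthogonal, so at every stage
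\begin{equation}\label{eq:crude}
\E_Q\|m-p\|^2\le C(\rho)T .
\end{equation}
Together with \eqref{eq:transfer}, this proves \eqref{eq:recursion} with $\varphi=C_0$. The same argument, conditioned on $c_r(o)$ and applied to all replies, proves \eqref{eq:vertex}.

Now suppose $o$ is $\eta$-calm. By Lemma~\ref{lem:scaling}(1), $u_y$ has mean zero under $x_r(h')$, so $|\bar u_y|\le\|m-\rho\|+\eta$. The fraction on the right of \eqref{eq:increment} is thus at most $1+C(\|m-\rho\|+\eta)$. By \eqref{eq:crude} its expectation is at most $1+C\sqrt\eta$. For small $\eta$, Lemma~\ref{lem:scaling}(3) also gives $\|D\|_{\rm op}^2\le(1+\gamma')w(h')$; if $w(h')=0$ then $D=0$. Hence
\[
\E_Q\|m^Q-p\|^2\le(1+C\sqrt\eta)(1+\gamma')T.
\]
Taking $\gamma'$ and $\eta$ small in \eqref{eq:transfer} finishes the proof.
\end{proof}

\subsection{Paths Through a Small Set}
For $U\subset[n]$, let $\varphi_U$ equal $C_0$ on $U$ and $1+\gamma$ elsewhere. For a non-backtracking walk $p=(p_0,\dots,p_t)$ in $G$, let $w(p)$ be the product of its edge weights, and let $\varphi_U(p)=\prod_{i<t}\varphi_U(p_i)$. For $F:[n]\to\R_+$, define
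\[
\Phi_t(U,F)=\frac1n\sum_{|p|=t}\deg(p_0)\,\varphi_U(p)\,w(p)\,F(p_t),
\qquad |F|_j=\Big(\frac1n\sum_vF(v)^j\Big)^{1/j}.
\]
We now fix $\theta_0\le(8C_0^2)^{-2}$, small enough for Lemma~\ref{lem:scaling}. It depends only on $\rho$.

\begin{proposition}\label{prop:paths}
Suppose $\tau<1$ and $\theta\le\theta_0$. There are $\gamma\in(0,1)$ and $\beta>0$ such that for every $\ve>0$ there is $t$ for which, with high probability,
\[
\Phi_t(U,F)\le\ve|F|_4\quad\text{for all $F$ and all $U$ with }|U|\le\beta n .
\]
\end{proposition}

\begin{proof}
Let $\tau_0=\max(\tau,1/2)$. Choose $\gamma$ and an integer $b$ such that $3((1+\gamma)\tau_0)^b<1$. By (G1), we can choose $\beta$ so that the $b$-neighborhood $U^+$ of any set $U$ with $|U|\le\beta n$ has at most $\beta_1n$ vertices. By (G2), every subgraph of $G[U^+]$ has a vertex of degree at most $4$. Removing such vertices one by one orients $G[U^+]$ with out-degrees at most $4$.

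Let $t=jb$ and cut each walk into $j$ blocks of $b$ steps. Call a block \emph{forward} if at least half of its steps follow oriented edges in their direction. Let $f(p)$ count the forward blocks of $p$, and let $p^*$ be the reversed walk. A block that meets $U$ lies in $U^+$, so it or its reversal is forward. Therefore
\[
\varphi_U(p)\le(1+\gamma)^t\,C_0^{bf(p)}\,C_0^{bf(p^*)} .
\]
Set $Z(v)=\sum_{p:\,p_0=v}w(p)C_0^{2bf(p)}$. Applying Cauchy--Schwarz over walks and then over vertices,
\begin{equation}\label{eq:CS}
\Phi_t(U,F)\le(1+\gamma)^t\,\big|{\deg}^2Z\big|_1^{1/2}\,\big|F^2Z\big|_1^{1/2}\le(1+\gamma)^t\,|{\deg}|_4\,|F|_4\,|Z|_2 .
\end{equation}

We bound $Z$ by a local function that does not depend on $U$. For a nonnegative function $z$ of a rooted marked tree, define
\[
\mathsf Bz=\sum_iw_iz_i,\qquad \mathsf Az=2\Big(\sum_iw_i^2z_i^2\Big)^{1/2},
\]
where $z_i$ is the value of $z$ on the $i$-th subtree of the root and $w_i$ is the weight of the edge to it. Both maps are monotone, and $\mathsf Az$ dominates the sum of any four of the terms $w_iz_i$. Let
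\[
\mathsf Mz=\mathsf B^bz+C_0^{2b}\sum_{\mathsf W}\mathsf Wz,
\]
where $\mathsf W$ runs over the words of length $b$ in $\mathsf A,\mathsf B$ with at least $b/2$ letters $\mathsf A$. Sort forward blocks by the set of steps that follow the orientation. Each such step has at most four choices. Hence $Z(v)$ is at most $\mathsf M^j1$, evaluated on the tree of non-backtracking walks from $v$.

On $\mathcal T$, the formulas for the moments of a Poisson sum give
\[
\E\,\mathsf Bz=\tau\E z,\qquad \E(\mathsf Bz)^2\le\tau^2(\E z)^2+\theta^2\E z^2,\qquad \E(\mathsf Az)^2\le4\theta^2\E z^2 .
\]
Iterating the first two,
\[
\E(\mathsf B^bz)^2\le\sum_{i=0}^b\theta^{2i}\tau_0^{2(b-i)}\,\E z^2\le2\tau_0^{2b}\,\E z^2.
\]
Each of the at most $2^b$ words multiplies the $L^2$ norm by at most $2^b\theta^{b/2}$, and $(4C_0^2\sqrt\theta)^b\le2^{-b}\le\tau_0^b$. So $\mathsf M$ multiplies the $L^2$ norm by at most $3\tau_0^b$. By (G1), with high probability $|Z|_2\le2(3\tau_0^b)^j$ for all $U$. The right side of \eqref{eq:CS} is then at most $C[3((1+\gamma)\tau_0)^b]^j|F|_4$, and we take $j$ large.
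\end{proof}

\section{Impossibility with Sublinear Advice}\label{sec:impossibility}

\begin{proof}[Proof of Theorem~\ref{thm:advice}]
Take $\gamma,\beta$ from Proposition~\ref{prop:paths}, and then $\eta$ from Lemma~\ref{lem:recursion}. Let $R$ be the radius of the estimator, and define
\[
v_r(h)=\sum_{i\le r}q_i(h),\qquad Y_r=\frac1n\sum_hv_r(h).
\]
Fix a small $\ve_1>0$. We will choose $\delta'\le\ve_1$, independently of $R$ and $\Sigma$, so that \eqref{eq:budget} implies $Y_r\le\ve_1$ for all $r\le R$. We work throughout on a high probability event on which Proposition~\ref{prop:paths} and finitely many instances of (G1) hold.

\smallskip
\emph{Preliminary bounds.}
The $q_i(h)$ are conditional variances of increments of a bounded martingale, so $\langle\sum_{j\ge i}q_j\mid\kappa_i\rangle\le C$. Also $q_i$ is a function of $\kappa_i$. Expanding the fourth power over ordered indices and conditioning successively gives
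\begin{equation}\label{eq:moments}
\langle v_r^4\rangle\le4!\,C^4\quad\text{for all }r.
\end{equation}
Summing \eqref{eq:vertex} over rounds and vertices gives, for $r<R$,
\begin{equation}\label{eq:XY}
X_{r+1}\le C(Y_r+\delta').
\end{equation}
By Cauchy--Schwarz and the bound on $|{\deg}|_2$,
\begin{equation}\label{eq:sizebias}
\frac1n\sum_h\|m_r(h)-\rho\|^2\le C\sqrt{X_r}.
\end{equation}
In particular $Y_0\le C\sqrt{\delta'}\le\ve_1$ for small $\delta'$.

\smallskip
\emph{Few vertices are not calm.}
Suppose $Y_r\le\ve_1$ with $r<R$. Let $U$ be the set of unsplit vertices that fail to be $\eta$-calm in some round $i\le r$. We have $\sum_o\sum_{i\le r}T_i(o)\le nY_r$. Apply Markov's inequality to this sum, and Doob's inequality to $x_0,\dots,x_{r+1},m_{r+1}$. With \eqref{eq:XY} and \eqref{eq:sizebias}, this gives
\[
\frac{|U|}n\le\frac{Y_r}\eta+\frac{C\sqrt{X_{r+1}}}{\eta^2}\le\beta,
\]
provided $\ve_1$ is small in terms of the model.

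\smallskip
\emph{The induction step.}
Write $v=v_{r+1}$. Summing \eqref{eq:recursion} over rounds $i\le r$ yields
\begin{equation}\label{eq:subsolution}
v(h)\le\varphi_U(o)\sum_{h'\text{ at }o,\ h'\ne h}w(h')v(\bar h')+g(h),
\end{equation}
where $g(h)=\min\{v(h),\,q_0(h)+C_\gamma\sum_{i\le r}s_i(h)\}$. At a split vertex the sum is empty, so \eqref{eq:subsolution} also holds in $G$ itself. Let $F(u)$ and $F'(u)$ be the maxima of $v$ and $g$ over the half-edges at $u$. Iterating \eqref{eq:subsolution} $t$ times gives
\begin{equation}\label{eq:iterate}
Y_{r+1}\le\Phi_t(U,F)+\sum_{i<t}\Phi_i(U,F').
\end{equation}
By \eqref{eq:moments}, $|F|_4\le C$. Proposition~\ref{prop:paths} thus provides $t$, depending only on $\ve_1$ and the model, for which the first term is at most $\ve_1/2$.

By Cauchy--Schwarz, (G1) and $\varphi_U\le C_0$, the remaining sum is at most $C_t|F'|_2$. To bound $g$, fix $\Delta\ge1$. The half-edges at vertices of degree at most $\Delta$ contribute at most $\Delta\delta'n$ to $\sum_h\sum_{i\le r}s_i(h)$. There are at most $Cn/\Delta$ other half-edges, and on them we use $g\le v$ and \eqref{eq:moments}. Taking $\Delta=\delta'^{-1/2}$,
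\[
\frac1n\sum_hg(h)\le Y_0+C_\gamma\Delta\delta'+C\Delta^{-1/2}\le C\delta'^{1/4}.
\]
Since $\sum g^2\le(\sum g)^{1/2}(\sum v^3)^{1/2}$, we get $|F'|_2\le C\delta'^{1/16}$. So for $\delta'$ small in terms of $t$ and $\ve_1$, \eqref{eq:iterate} gives $Y_{r+1}\le\ve_1$. This completes the induction, and $X_R\le C\ve_1$ by \eqref{eq:XY}.

\smallskip
\emph{Conclusion.}
With high probability, all but $o(n)$ balls $B_R(o)$ are trees containing no split vertex. Such a ball, with its marks and advice, is determined by $c_R(o)$. Hence $\hat\sigma$ agrees with a function of $c_R$ outside $o(n)$ vertices, and
\[
\corr(\hat\sigma)\le\frac1n\sum_o\|m_R(o)-\rho\|_1+o(1)\le\sqrt{C\ve_1}+o(1).
\]
Take $\delta$ from Proposition~\ref{prop:cost}. Since $\corr\le2$, we obtain $\limsup_n\E[\corr(\hat\sigma)]\le\sqrt{C\ve_1}+2\delta'$. This is at most $\ve$ for small $\ve_1$.
\end{proof}

\section{Performance of Spectral Algorithms}\label{sec:spectral}

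Let $\omega$ denote the private randomness of the algorithm, which is independent of $(\sigma,G)$. The \emph{distance} between two sequences of arrays is $\limsup_n\E\frac1n\sum_v\min\{1,|X_v-X'_v|\}$. An array is \emph{tight} if its entry at a uniform vertex is tight as $n\to\infty$.

\begin{definition}[Compressible arrays]
A tight array $X$ is \emph{compressible} if, for every $\ve>0$, it is within distance $\ve$ of an array obtained by a local rule from $G$ and some advice $\zeta$ with $H(\zeta\mid\omega)\le\ve n$ for large $n$.
\end{definition}

Here $H$ is the entropy of the whole random vector $\zeta$. The radius and the alphabet may depend on $\ve$.

\begin{proposition}\label{prop:compress}
Every array created by an algorithm in \textsc{Spectral-Many} is compressible.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Fix $\ve>0$ and take $\delta$ from Theorem~\ref{thm:advice}. Approximate the last array $X$ by $X'$, using advice with
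\[
I(\zeta;(\sigma,G))\le I(\zeta;(\sigma,G)\mid\omega)\le H(\zeta\mid\omega)\le\delta n.
\]
Since there are no ties, a close enough approximation makes $g(X'_v)=g(X_v)$ outside an expected fraction $\ve$ of the vertices. The estimator $g(X'_v)$ is local given $\zeta$. Changing one output changes $\corr$ by at most $4/n$. Hence $\limsup_n\E[\corr(\hat\sigma)]\le5\ve$.
\end{proof}

The next lemma is the source of the compression.

\begin{lemma}\label{lem:filter}
Let $M$ be a non-degenerate local matrix and let $\ve>0$. There are local matrices $\Pi$ and $\Pi'$, built from the same arrays as $M$, such that $\Pi$ is symmetric, $\|\Pi\|_{\rm op}\le1$, and $\limsup_n\frac1n\E\|\Pi\|_F^2\le\ve$. Moreover, for a constant $C_\ve$ and all $\psi,\xi$,
\[
\|\psi-\Pi\psi-\Pi'\xi\|_2\le C_\ve\|M\psi-\xi\|_2 .
\]
\end{lemma}

\begin{proof}
Let $r$ be the radius of $M$. Let $\Omega$ be the diagonal matrix that multiplies the rows of vertex $u$ by
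\[
\Omega_u=\Big[\big(1+\max_v\|M_{uv}\|_{\rm op}\big)\,|B_{2r}(u)|\Big]^{-1}\le1,
\]
and set $\tilde M=\Omega M$. If $u\in B_r(v)$ then $B_r(v)\subset B_{2r}(u)$. So the norms of the blocks in any row or column of $\tilde M$ sum to at most $1$, and $\|\tilde M\|_{\rm op}\le1$.

The matrix $\tilde M$ also satisfies \eqref{eq:nondeg}. Indeed, the arrays involved are tight, so $(1/\Omega_u)$ is tight. For small $c>0$, replacing $\Omega_u$ by $\max(\Omega_u,c)$ is therefore a perturbation whose expected rank is a small fraction of $n$. After this replacement, each singular value is at least $c$ times the corresponding singular value of $M$.

Take $\Pi=(I-\tilde M^T\tilde M)^j$ and $\Pi'=\sum_{i<j}(I-\tilde M^T\tilde M)^i\tilde M^T\Omega$. Then $I-\Pi=\Pi'M$ and $\|\Pi'\|_{\rm op}\le j$, which gives the last claim. Finally, $\|\Pi\|_F^2$ is the sum of $(1-s^2)^{2j}$ over the singular values $s$ of $\tilde M$. By \eqref{eq:nondeg}, it satisfies the required bound for large $j$.
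\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
We use induction on the steps. A tuple of compressible arrays is compressible, since entropy is subadditive. For steps (1) and (2), truncate and discretize the array. This costs $0$ and $O(1)$ bits respectively, given $\omega$.

For step (3), let $X'$ approximate the input $X$, and let $v$ be uniform. By (G1), with probability close to $1$, the ball $B_r(v)$ has bounded size, $X$ is bounded on it, and $X'$ is uniformly close to $X$ on it. The rule is uniformly continuous on such inputs. So its output is tight and is approximated by the same rule applied to $X'$.

For step (4), the array $\psi$ is tight because $\|\psi\|_2^2\le n$. Let its entries have dimension $\nu$, and fix $\ve>0$. Given everything else, round each coordinate of $\psi/\Lambda$ independently to an adjacent integer, preserving its mean. Call the result $z$. Then
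\[
\E\|z\|_1=\E\|\psi\|_1/\Lambda\le\nu n/\Lambda.
\]
The largest entropy of an integer random variable with mean absolute value at most $\mu$ is concave in $\mu$ and tends to $0$ with $\mu$. So we can fix $\Lambda$ with $H(z)\le\ve n$.

Next take $\Pi,\Pi'$ from Lemma~\ref{lem:filter}, with $\ve^2/\Lambda^2$ in place of $\ve$. The rounding errors are independent and centered, so
\[
\E\|\Pi(\psi-\Lambda z)\|_2^2\le\Lambda^2\,\E\|\Pi\|_F^2\le\ve^2n+o(n).
\]

Finally, let $\zeta$ be $z$ with all coordinates of absolute value above $K$ replaced by $0$. This is advice over a finite alphabet, with entropy at most $\ve n$. It differs from $z$ at $O(n/K)$ vertices in expectation. Since $\Pi$ has fixed radius, (G1) shows that $\Lambda\Pi\zeta$ is within distance $\ve$ of $\Lambda\Pi z$ for large $K$.

Thus $\psi$ is within distance $2\ve$ of $\Lambda\Pi\zeta+\Pi'\xi$. This array is a local rule applied to $\zeta$ and the earlier arrays. As in step (3), we can replace the earlier arrays by their approximations, adding $\ve$ to the distance and $\ve n$ to the entropy.
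\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $F_v=f(\sigma(v))$, and take $\Pi$ from Lemma~\ref{lem:filter}. Then $|\psi\cdot F|\le\sqrt n\,\|\Pi F\|_2+o(n)$ in probability. By local convergence,
\[
\frac1n\E\|\Pi F\|_2^2\longrightarrow\E\sum_{v\in\mathcal T}F_o^T(\Pi^2)_{ov}F_v ,
\]
where $o$ is the root. Given the marked tree, the communities form a stationary Markov chain with transition matrices $K_\ell(a,a')\rho_{a'}$. So the conditional covariance of $F_o$ and $F_v$ has norm at most $C\prod\theta_\ell$, with the product taken along the path from $o$ to $v$. By Cauchy--Schwarz, the limit is at most
\[
C\Big(\E\sum_v\|(\Pi^2)_{ov}\|_F^2\Big)^{1/2}\Big(\sum_{j\ge0}\tau^j\Big)^{1/2}\le C\sqrt{\frac{\ve}{1-\tau}} ,
\]
where we used $\|\Pi^2\|_F\le\|\Pi\|_F$. Now let $\ve\to0$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:scaling}}\label{app:scaling}
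Sinkhorn's theorem \cite{Sin} states that the rows and columns of a positive matrix can be rescaled to have prescribed positive sums with equal totals, and that the resulting matrix is unique. Applied on the supports of $x$ and $x'$, it gives positive $f,g$ with
\[
\frac1{f(a)}=\sum_{a'}K_\ell(a,a')g(a')x'(a'),\qquad \frac1{g(a')}=\sum_aK_\ell(a,a')f(a)x(a).
\]
Extend $f$ and $g$ to $[k]$ by these formulas, and set $1+D(a,a')=K_\ell(a,a')f(a)g(a')$. Then (1) holds.

The number $S=-\E_{\pi'}[\log f(a)+\log g(a')]$ is the same for all couplings $\pi'$, and the objective at $\pi'$ equals $S-\KL(\pi'\|\pi)$. So $\pi$ is the unique maximizer, $S=S_\ell(x,x')$, and (2) holds.

For (3), normalize so that $\sum_ax(a)f(a)=1$. Since $|K_\ell-1|\le\theta_\ell/\min_a\rho_a$, the two formulas give first $g=1+O(\theta_\ell)$ and then $f=1+O(\theta_\ell)$. As $x,x'\to\rho$, any limit point of $(f,g)$ solves the system at $(\rho,\rho)$. By \eqref{eq:balance} and uniqueness, it is $(1,1)$. \qed

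\section{Counting matchings}\label{app:matchings}
We prove \eqref{eq:W}. Consider a class with $N_\kappa$ half-edges that differs from its reversed class. Let $n_a$ and $n'_{a'}$ be the community counts in the two classes. The number of bijections between them with $n_{aa'}=N_\kappa\pi'(a,a')$ pairs of type $(a,a')$ is
\[
\frac{\prod_an_a!\prod_{a'}n'_{a'}!}{\prod_{a,a'}n_{aa'}!}
=\exp\Big(N_\kappa\big[\log N_\kappa-1-\KL(\pi'\|x\otimes x')\big]+O(\log n)\Big).
\]
Each has weight $\exp(N_\kappa\E_{\pi'}\log K_\ell)$. There are polynomially many tables $(n_{aa'})$, and one is within $O(1)$ of the maximizer. So the logarithm of the total weight is $N_\kappa[\log N_\kappa-1+S_\ell(x,x')]+O(\log n)$.

For a class equal to its reversal, the table is symmetric with even diagonal, and the number of matchings is
\[
\frac{\prod_an_a!}{\prod_{a<a'}n_{aa'}!\ \prod_a2^{n_{aa}/2}(n_{aa}/2)!}.
\]
The maximizer is symmetric by uniqueness, and the same computation gives half of the previous exponent. Summing over the $n^{o(1)}$ classes and using $\sum_\kappa N_\kappa\log N_\kappa=N\log N-NH(\kappa_r)$ proves \eqref{eq:W}. \qed

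\section{The initial colors}\label{app:initial}
Let $z_v$ consist of $\zeta(v)$ and the numbers of edges of each mark at $v\in[n]$. For a constant $\Delta$, let
\[
\Xi=\frac1n\sum_a\sum_{z:\ \deg z\le\Delta}\big|\#\{v:\sigma(v)=a,\ z_v=z\}-\rho_a\#\{v:z_v=z\}\big|.
\]
With high probability $X_0\le C(\Xi+1/\Delta)+o(1)$. Fix $\Delta$ large and $\beta$ small, so that $\Xi\le\beta$ implies $X_0\le\delta'$ on this event.

First let $\zeta$ be deterministic. Then $\Xi$ is the maximum of a bounded number of averages $\frac1n\sum_v\chi(\sigma(v),z_v)$, where $|\chi|\le2$ and $\sum_a\rho_a\chi(a,z)=0$. Fix one such average and a small $\beta'>0$.

Except with exponentially small probability, the community proportions are within $\beta'$ of $\rho$. Given such $\sigma$, \eqref{eq:balance} shows that the edge counts at any vertex are within $C\beta'+o(1)$ in total variation of independent $\mathrm{Poisson}(d_\ell)$ variables. So the conditional mean of the average is within $C\beta'+o(1)$ of an average of independent, centered, bounded functions of the $\sigma(v)$. By Hoeffding's inequality, the latter exceeds $\beta'$ with exponentially small probability.

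Given $\sigma$, each pair changes $\sum_v\chi$ by at most $8$ and carries an edge with probability $O(1/n)$. Freedman's inequality for the edge exposure martingale shows that a deviation of $\beta'n$ from the conditional mean is exponentially unlikely.

None of these exponents depends on $\Sigma$ or $\zeta$. Hence $\PR(\Xi>\beta)\le e^{-cn+O(1)}$, with $c=c(\delta')>0$. The same bound holds when $\zeta$ is random and independent of $(\sigma,G)$. For general advice, the inequality $P(A)\le(\KL(P\|Q)+\log2)/\log(1/Q(A))$ gives $\PR(\Xi>\beta)\le\delta/c+o(1)$. \qed

\end{document}
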